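\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Good ideals and $p_g$-ideals in Cohen--Macaulay rings]
{Good ideals and $p_g$-ideals in Cohen--Macaulay local rings}
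\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Cohen--Macaulay local ring of dimension at least two has a good
ideal unless it is regular of dimension two, and that the ideal can be chosen
normal exactly when the ring is analytically unramified. No condition is imposed
on the characteristic or the residue field. As an application, a two-dimensional
normal local domain has a $p_g$-ideal if and only if it is analytically
unramified. We also give a non-regular complete intersection of dimension one
without good ideals.
\end{abstract}
\maketitle

\section{Introduction}

By the work of Lipman \cite{Li}, the Rees algebra $\cR(I)=\bigoplus_{n\ge0}I^n$
of an integrally closed $\m$-primary ideal $I$ of a rational surface singularity
$(A,\m)$ is normal and Cohen--Macaulay. On other normal surface singularities
only some integrally closed ideals behave in this way. They are the
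\emph{$p_g$-ideals} of Okuma, Watanabe and Yoshida \cite{OWY1,OWY2}, who used
them to construct ideals of the following kind.

\begin{defn}[Goto--Iai--Watanabe \cite{GIW}]
An $\m$-primary ideal $I$ of a Cohen--Macaulay local ring $(A,\m)$ is
\emph{good} if there is a parameter ideal $Q\subset I$ with
\[
I^2=QI \quad\text{and}\quad Q:I=I.
\]
We then say that $I$ is good \emph{with reduction} $Q$.
\end{defn}

Goto, Iai and Watanabe showed that a Gorenstein local ring of dimension at least
three containing a field has infinitely many good ideals, while in lower
dimension there may be none. In dimension two, the main theorem of \cite{OWY1}
concerns excellent normal local domains containing an algebraically closed field
$k\cong A/\m$. It says that such a ring has a $p_g$-ideal, and that it has a good
ideal if it is Gorenstein and not regular. The Gorenstein hypothesis was removed
in \cite[Theorem 1.2]{OWY3}. Puthenpurakal obtained $p_g$-ideals when the
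coefficient field $k$ is only assumed to be of characteristic zero \cite{P1} or
perfect \cite{P2}. In \cite[Section 1]{P2} he left open whether every
two-dimensional normal local domain has a $p_g$-ideal.

These two-dimensional results all go back to a construction on a resolution of a
normal singularity over an algebraically closed field. We work instead with the
conductor of a curve in $\Spec A$. This settles the existence problem for all
Cohen--Macaulay local rings of dimension at least two, including those which are
non-reduced, of mixed characteristic, or have a finite or imperfect residue
field. Recall that an ideal is \emph{normal} if all its powers are integrally
closed, and that $A$ is \emph{analytically unramified} if its completion is
reduced.

\begin{thm}[See Section \ref{s:main}]\label{t:main}
Let $(A,\m)$ be a Cohen--Macaulay local ring of dimension $d\ge2$. Then$:$
\begin{enumerate}
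\item $A$ has a good ideal if and only if $A$ is not a two-dimensional regular
local ring.
\item $A$ has a normal good ideal if and only if $A$ is analytically unramified
and is not a two-dimensional regular local ring.
\end{enumerate}
When such ideals exist, every power of $\m$ contains one.
\end{thm}

\begin{cor}\label{c:pg}
A Cohen--Macaulay local ring $(A,\m)$ of dimension at least two has a normal
$\m$-primary ideal with Cohen--Macaulay Rees algebra if and only if it is
analytically unramified. In particular, a two-dimensional normal local domain has
a $p_g$-ideal if and only if it is analytically unramified.
\end{cor}

The paper is arranged as follows. Section 2 fixes the terminology and collects
standard tools. In Section 3, we construct an overring of a one-dimensional
Cohen--Macaulay ring whose conductor is principal up to a small error.

In Section 4, we prove Theorem \ref{t:main}(1) in dimension two, which is its
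essential case. We apply Section 3 to a generic hyperplane section $f=0$, and
remove the error by passing to the double curve $f^2=0$.

In Section 5, we construct normal good ideals in dimension two. As in
\cite[Proposition 4.5]{OWY1}, we start from a curve transversal to an exceptional
divisor. The ideal is the preimage of the conductor of this curve.

In Section 6, we pass to higher dimension and finish the proofs. Section 7
contains examples. One of them shows that Theorem \ref{t:main}(1) does not extend
to non-regular rings of dimension one, and another that the question in \cite{P2}
has a negative answer in general.

\section{Preliminaries}

All local rings are Noetherian. Throughout, $(A,\m)$ is a Cohen--Macaulay local
ring with residue field $k$, and $\ell$ denotes length.

\subsection{$p_g$-ideal, Completion}\label{ss:comp}
Let $A$ be a two-dimensional normal domain. Following \cite{P1,P2}, we call an
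$\m$-primary ideal $I$ a \emph{$p_g$-ideal} if $\cR(I)$ is a Cohen--Macaulay
normal domain. By \cite{OWY2}, this agrees with the original definition in the
setting of \cite{OWY1}; see also Remark \ref{r:cycle}.

Now let $A$ be arbitrary. If $A\to B$ is a flat local homomorphism and $\m B$ is
the maximal ideal of $B$, then $I$ is good with reduction $Q$ if and only if $IB$
is good with reduction $QB$. Every $\m\widehat A$-primary ideal of the completion
$\widehat A$ is extended from $A$, and the integral closure of an $\m$-primary
ideal commutes with completion \cite[Chapter 9]{SH}. So in looking for good
ideals, normal or not, we may assume that $A$ is complete.

\subsection{Overring, Conductor}
Let $R$ be a one-dimensional Cohen--Macaulay local ring with total quotient ring
$L$. By an \emph{overring} of $R$ we mean a ring $S$ with $R\subset S\subset L$
which is a finite $R$-module. Colons of $R$-submodules of $L$ are taken in $L$.
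The relation between good ideals and overrings goes back to \cite{GIW}. We use it
in the following form.

\begin{lem}\label{l:over}
Assume that $\dim A=2$. Let $Q=(f,g)$ be a parameter ideal, $I\supset Q$ an
ideal, and $R=A/(f)$. Then $I^2\subset gI+(f)$ if and only if $IR=gS$ for an
overring $S$ of $R$. In this case, $Q:I=I$ if and only if $R:S=gS$.
\end{lem}

\begin{proof}
The module $S=g^{-1}IR$ contains $R$, and it is a ring exactly when
$(IR)^2=gIR$. The image of $Q:I$ in $R$ is $(gR:gS)\cap R=R:S$.
\end{proof}

\subsection{Powers, Normality}

\begin{lem}[cf.\ \cite{GIW}]\label{l:power}
Assume that $\dim A=2$. If $I$ is good with reduction $Q=(f,g)$, then $I^n$ is
good with reduction $(f^n,g^n)$ for every $n\ge1$.
\end{lem}

\begin{proof}
We have $I^n=Q^{n-1}I$ and $Q^{2n-1}=(f^n,g^n)Q^{n-1}$, so
$I^{2n}=(f^n,g^n)I^n$. Since $\gr_Q(A)$ is a polynomial ring in two variables
over $A/Q$, we have $(f^n,g^n):Q^{n-1}=Q^n$ and $Q^n:Q=Q^{n-1}$, and
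$Q^{n-1}/Q^n$ is $A/Q$-free. Hence
\[
(f^n,g^n):I^n=Q^n:I=Q^{n-1}(Q:I)=I^n. \qedhere
\]
\end{proof}

The next lemma is a familiar induction step; compare \cite{It,EGHU}.

\begin{lem}\label{l:normal}
Assume that $A$ is complete of dimension $d\ge2$. Let $Q=(f,a_2,\dots,a_d)$ be a
parameter ideal which is a reduction of $I$. If $I/(f)$ is a normal ideal of
$A/(f)$, then $I$ is normal.
\end{lem}

\begin{proof}
The ring $A$ is equidimensional and universally catenary. By the dimension
formula, every Rees valuation $v$ of $Q$ is centered at the generic point of the
closed fiber $\PP^{d-1}_k$ of the blowing-up of $Q$. Thus $v(f)=v(Q)$, and it
follows that $\ol{I^n}:f=\ol{I^{n-1}}$. By assumption
$\ol{I^n}\subset I^n+(f)$. Hence $\ol{I^n}=I^n+f\,\ol{I^{n-1}}$, and we conclude
by induction on $n$.
\end{proof}

\subsection{Normalized blowing-up, Bertini theorem}\label{ss:blow}
Let $A$ be complete and reduced of dimension $d\ge2$. We recall some facts due to
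Rees; see \cite[Chapters 9 and 10]{SH}. The algebra $\bigoplus_n\ol{\m^n}$ is a
finite $\cR(\m)$-module. The morphism
\[
\pi\colon Y=\Proj\bigoplus_{n\ge0}\ol{\m^n}\longrightarrow\Spec A
\]
is an isomorphism outside $\m$, and $\cO_Y(1)=\m\cO_Y$ is invertible and ample.
Let $E=\bigcup_iE_i$ be the closed fiber with its reduced structure, decomposed
into irreducible components. Each $E_i$ has dimension $d-1$, and the local ring
of $Y$ at its generic point is a discrete valuation ring. Let $v_i$ be its
valuation and put $m_i=v_i(\m)$. Then
\[
\ol{\m^n}=\{a\in A\mid v_i(a)\ge nm_i \text{ for all } i\}.
\]

We need Bertini's theorem over an arbitrary field. For infinite fields see
\cite[Theorem 1]{Se} and \cite[Section 2]{GK}; for finite fields see
\cite[Theorem 1.2]{Po}.

\begin{thm}[Seidenberg, Poonen]\label{t:bertini}
Let $X\subset\PP^N_k$ be a regular equidimensional locally closed subscheme, and
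let $Z\subset\PP^N_k$ be a finite set of closed points. Then there are
hypersurfaces of arbitrarily large degree which avoid $Z$ and whose intersection
with $X$ is regular.
\end{thm}

\begin{lem}\label{l:bertini}
Let $E^\circ\subset E$ be a dense open subset at whose points $Y$ and $E$ are
regular. For arbitrarily large $s$ there is $f\in\ol{\m^s}$ with the following
properties, where $H\subset Y$ is the zero scheme of $f$ as a section of
$\cO_Y(s)$.
\begin{enumerate}
\item $H$ contains no component of $E$ or of $E\setminus E^\circ$, and
$H\cap E^\circ$ is regular.
\item $f$ is a nonzerodivisor and $A/(f)$ is reduced.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $l$ so that $\bigoplus_n\ol{\m^{ln}}$ is generated in degree one. This
embeds $E$ in some $\PP^N_k$, and forms of degree $n$ lift to $\ol{\m^{ln}}$.
Theorem \ref{t:bertini} now gives (1). Every component of $Y$ contains a
component of $E$, so $f$ is a nonzerodivisor. Let $\mathfrak p$ be a minimal
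prime of $(f)$. The strict transform of $\Spec A/\mathfrak p$ lies in $H$ and
meets $E$ in dimension $d-2$. By (1) it contains a point of $H\cap E^\circ$, and
$H$ is regular at such a point. Thus the Cohen--Macaulay ring $A/(f)$ is
generically reduced, hence reduced.
\end{proof}

\section{Overrings of one-dimensional Cohen--Macaulay rings}

For a reduced excellent curve singularity, the conductor is a principal ideal of
the normalization. The goal of this section is a substitute for this fact which
allows nilpotent elements. In the theorem below, the module $M$ measures the
failure of $R:S=gS$. One cannot always achieve $M=S$; see Example \ref{e:dim1}.

\begin{thm}\label{t:curve}
Let $(R,\m_R)$ be a one-dimensional excellent Cohen--Macaulay local ring which is
not regular, and let $xR$ be a reduction of $\m_R$. Then there are overrings
$S_0\subset S$ and nonzerodivisors $\gamma,g\in\m_R$ such that, with
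$M=g^{-1}(R:S)$, the following hold.
\begin{enumerate}
\item $\gamma S_0\subset\m_R\subset xS_0$.
\item $S\subset M$ and $gM\subset\m_R$.
\item $R:M=gS$.
\item $gM^2\subset\gamma S$.
\end{enumerate}
\end{thm}

\begin{proof}
The total quotient ring $L$ is a product of Artinian local rings. Write
$L=L'\times L''$, where $L'$ is the product of those factors which are fields.
Either $L'$ or $L''$ may be zero. Let $V$ be the integral closure of the image of
$R$ in $L'$. It is finite over $R$, and all its ideals are principal.

Let $S_0''$ be the image in $L''$ of the overring $R[x^{-1}\m_R]$, and put
$S_0=V\times S_0''$. Then $\m_R\subset xS_0$. As $\m_R$ is not principal,
$S_0\ne R$, so $R:S_0\subset\m_R$. Choose a nonzerodivisor
$\gamma=(\gamma',\gamma'')$ in the $S_0$-ideal $R:S_0$ such that
$(R:S_0)\cap L'=\gamma'V$. Then (1) holds. Put
\[
g=(\gamma',x\gamma'')\in R:S_0 .
\]
Since $g^{-1}R$ is a Noetherian $R$-module, we can choose $S$ maximal among the
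rings with $S_0\subset S\subset g^{-1}R$. Then $M$ is an $S$-module with
$S\subset M\subset g^{-1}R$, and (2) holds. The ring $S$ contains the idempotent
$(1,0)$, and its component in $L'$ is $V$. Hence $(R:S)\cap L'=\gamma'V$, and
\begin{equation}\label{eq:split}
S=V\times S'',\qquad M=V\times M''.
\end{equation}

The ring $M:M$ lies between $S$ and $M$, so it equals $S$ by maximality. If
$c\in L$ and $cM\subset R$, then $cM\subset R:S=gM$, because $cM$ is an
$S$-module. Thus $R:M=g(M:M)=gS$, which is (3).

We prove (4) in two steps. Let $\ol R$ be the integral closure of $R$ in $L$.

\smallskip
\emph{Step 1$:$ $M\subset\ol R$.}
Let $\Sigma\subset L''$ be the annihilator in $L''$ of its nilradical. It is
nonzero in each local factor of $L''$, and $\Sigma^2=0$ since none of these
factors is a field. Consider the $\ol R$-module
\[
\Lambda=\{\lambda\in\Sigma\mid\lambda\ol R\subset R\}.
\]
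It is an ideal of $R$, hence a finite $R$-module. For $\lambda\in\Sigma$ the
$R$-module $\lambda\ol R$ is finite, because $\ol R$ is finite over $R$ modulo
its nilradical. So $x^n\lambda\in\Lambda$ for large $n$, and $L\Lambda=\Sigma$.

Now $S+g^{-1}\Lambda$ is a ring contained in $g^{-1}R$. By maximality,
$\Lambda\subset gS$. Let $u\in M$. Then $u\Lambda$ is an $\ol R$-submodule of
$\Sigma$ contained in $gM\subset R$, so $u\Lambda\subset\Lambda$. By the
determinant trick there is a monic polynomial $p$ over $R$ with
$p(u)\Lambda=0$. Then $p(u)\Sigma=0$, so the component of $p(u)$ in $L''$ is
nilpotent. Together with \eqref{eq:split}, this shows that $u\in\ol R$.

\smallskip
\emph{Step 2$:$ $\n M\subset\n$, where $\n$ is the Jacobson radical of $S$.}
First note that
\begin{equation}\label{eq:rad}
u\in\ol R \ \text{ and }\ \n u\subset S\quad\Longrightarrow\quad \n u\subset\n,
\end{equation}
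since $S\cap\n S[u]\subset\n$ by lying over. So by Step 1 it suffices to show
that $\n M\subset S$. Suppose not. Then $(\n M+S)/S$ is a nonzero $S$-module of
finite length. Its socle provides $u\in\n M\setminus S$ with $\n u\subset S$. By
Step 1 and \eqref{eq:rad}, $\n u\subset\n$. Hence
$u^j\in u^{j-1}\n M\subset\n M$ for all $j\ge1$. This gives
$S[u]\subset M\subset g^{-1}R$, contradicting the maximality of $S$.

\smallskip
Since $x\in\n$, Step 2 gives $xM^2\subset S$. As $g/\gamma=(1,x)$, assertion (4)
follows from \eqref{eq:split}.
\end{proof}

\section{Existence of good ideals in two-dimensional Cohen--Macaulay rings}

This section is devoted to the following theorem.

\begin{thm}\label{t:good}
Every two-dimensional Cohen--Macaulay local ring which is not regular has a good
ideal.
\end{thm}

We first construct a good ideal after adjoining indeterminates (Proposition
\ref{p:generic}) and then specialize them (Proposition \ref{p:special}). If $k$
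is finite, a descent argument is also needed.

Let $A$ be complete, non-regular and of dimension two. Write
$\m=(x_1,\dots,x_r)$, take indeterminates $T=(T_1,\dots,T_r)$ and
$U=(U_1,\dots,U_r)$, and put
\[
P=A[T,U],\qquad B=P_{\m P},\qquad f=\sum_j T_jx_j,\qquad x=\sum_j U_jx_j .
\]

\begin{prop}\label{p:generic}
The ring $B$ has a good ideal $I\subset\m^2B$ with a reduction of the form
$(f^2,e)$, such that $\m I\subset xI+(f^2)$.
\end{prop}

\begin{proof}
Two generic linear forms are a system of parameters of
$\gr_\m(A)\otimes_kk(T,U)$, so $(f,x)$ is a reduction of $\m B$. The ring
$R=B/(f)$ is excellent, and it is not regular since $B$ is not. Let $L$ be its
total quotient ring. Take $S_0,S,\gamma,g,M$ as in Theorem \ref{t:curve}, and put
$h=\gamma g$.

The substitution $p(T,U)\mapsto p(T+\tau U,U)$, followed by reduction of the
coefficients modulo $f$, extends to a ring homomorphism
$\Phi\colon B\to R[[\tau]]$. It satisfies $\Phi(f)=x\tau$ and $\Phi(x)=x$. For
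$b\in B$ write
\[
\Phi(b)=\sum_{j\ge0}b_j\,(x\tau)^j,\qquad b_j\in L .
\]
Then $b_0$ is the class of $b$ in $R$, and $(fb)_{j+1}=b_j$. Since $\Phi$ is
$A$-linear and $\m R\subset xS_0$, we have for all $n,j\ge0$
\begin{equation}\label{eq:taylor}
b\in\m^nB\quad\Longrightarrow\quad b_j\in x^{n-j}S_0 .
\end{equation}

Define a ring homomorphism $\psi\colon B\to L[\ep]=L\oplus L\ep$, where
$\ep^2=0$, by $\psi(b)=b_0+b_1\ep$. Its kernel is $(f^2)$. Its image
$R_2\cong B/(f^2)$ satisfies $R_2\cap L\ep=R\ep$ and has total quotient ring
$R_2[x^{-1}]=L[\ep]$. Consider the subring
\[
S_2=S\oplus\gamma^{-1}M\ep\subset L[\ep].
\]
We have $x^{-1}S_0\subset\gamma^{-1}M$ because $\gamma\in xS_0$. So
\eqref{eq:taylor} gives
\begin{equation}\label{eq:S2}
R_2\subset S_2,\qquad \psi(\m B)\subset xS_2 .
\end{equation}
We define the ideal
\[
I=\psi^{-1}(hS_2)=\{a\in B\mid a_0\in hS,\ a_1\in gM\}.
\]

\smallskip
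\emph{Step 1$:$ $\psi(I)=hS_2$ and $I\subset\m^2B$.}
It suffices to show that $hS_2\subset\psi(\m^2B)$. Let $s\in S$ and $u\in M$.
Choose $b,c\in\m B$ with $b_0=gs$ and $c_0=\gamma$. By \eqref{eq:taylor} we have
$b_1,c_1\in S_0$, so
\[
(bc)_1=\gamma b_1+gsc_1\in\gamma S_0+gS\subset\m R .
\]
Also $gu\in\m R$. Hence there is $b'\in\m B$ with $b'_0=gu-(bc)_1$. Then
$bc+fb'\in\m^2B$ and $\psi(bc+fb')=hs+gu\ep$, as required.

In particular, $S_2$ is an overring of $R_2$, and there is $e\in I$ with
$\psi(e)=h$. As $h$ is a unit of $L[\ep]$, the ideal $Q=(f^2,e)$ is a parameter
ideal. By \eqref{eq:S2}, $\m I\subset xI+(f^2)$.

\smallskip
\emph{Step 2$:$ $Q:I=I$.}
By Lemma \ref{l:over} we must show that $R_2:S_2=hS_2$. Step 1 gives the
inclusion $\supset$. Let $\alpha+\beta\ep\in R_2:S_2$. Multiplying by
$\gamma^{-1}M\ep$, we get $\alpha\gamma^{-1}M\subset R$. Thus
$\alpha\in\gamma(R:M)=hS$. It follows that $\alpha$, and hence $\beta\ep$, lies
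in $R_2:S_2$. So $\beta S\subset R$, that is, $\beta\in gM$.

\smallskip
\emph{Step 3$:$ $I^2=QI$.}
By Step 1 and \eqref{eq:taylor}, every $a\in I$ satisfies
\[
a_0\in hS,\qquad a_1\in gM,\qquad a_2\in S_0,\qquad a_3\in x^{-1}S_0 .
\]
Theorem \ref{t:curve} gives $g^2M^2\subset hS$ and $x^{-1}hS\subset gS\subset gM$.
Hence, for all $a,b\in I$,
\begin{equation}\label{eq:23}
\begin{aligned}
(ab)_2&=a_0b_2+a_1b_1+a_2b_0\in hS,\\
(ab)_3&=a_0b_3+a_1b_2+a_2b_1+a_3b_0\in gM .
\end{aligned}
\end{equation}
By Lemma \ref{l:over} we can write $ab-ec=f^2w$ with $c\in I$ and $w\in B$.
Applying \eqref{eq:23} to both $ab$ and $ec$, we obtain
$w_0=(ab-ec)_2\in hS$ and $w_1=(ab-ec)_3\in gM$. Thus $w\in I$ and $ab\in QI$.
\end{proof}

\begin{prop}\label{p:special}
There is $\Delta\in P\setminus\m P$ with the following property. Let $A\to A_1$
be a flat local homomorphism such that $\m A_1$ is the maximal ideal, and let
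$\alpha,\beta\in A_1^r$ be such that $\Delta(\alpha,\beta)$ is a unit. Put
$f_1=\sum\alpha_jx_j$ and $y=\sum\beta_jx_j$. Then $A_1$ has a good ideal
$I_1\subset\m^2A_1$ with a reduction $(f_1^2,e_1)$, such that
$\m I_1\subset yI_1+(f_1^2)$.
\end{prop}

\begin{proof}
Take $I$ and $e$ as in Proposition \ref{p:generic}. After multiplying $e$ by a
unit we may assume that $e\in P$. For a suitable $\Delta\in P\setminus\m P$, the
ideals $J=(I\cap P)P_\Delta$ and $\q=(f^2,e)P_\Delta$ satisfy
\[
\m^NP_\Delta\subset\q\subset J\subset\m^2P_\Delta,\qquad J^2=\q J,\qquad
\m J\subset xJ+(f^2)
\]
for some $N$, and also $\q:J=J$. The displayed relations persist under the
homomorphism $P_\Delta\to A_1$ given by $(T,U)\mapsto(\alpha,\beta)$. Put
$I_1=JA_1$. It remains to ensure that $\q A_1:I_1=I_1$.

Multiplication by a system of $l$ generators of $J$ gives an exact sequence
\[
0\to P_\Delta/J\to(P_\Delta/\q)^{\oplus l}\to D\to0,
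\]
where $\m^ND=0$. By generic freeness we may replace $\Delta$ by a multiple so
that each $\m^iD/\m^{i+1}D$ is free over $P_\Delta/\m P_\Delta$. Since $P_\Delta$
and $A_1$ are flat over $A$,
\[
\operatorname{Tor}_1^{P_\Delta}(P_\Delta/\m P_\Delta,A_1)
=\operatorname{Tor}_1^A(k,A_1)=0 .
\]
Hence $\operatorname{Tor}_1^{P_\Delta}(D,A_1)=0$. So the map
$A_1/I_1\to(A_1/\q A_1)^{\oplus l}$ is injective, which means that
$\q A_1:I_1=I_1$.
\end{proof}

If $k$ is infinite we can take $A_1=A$, and Theorem \ref{t:good} follows. If $k$
is finite, we shall combine the Galois conjugates of $I_1$. Puthenpurakal
\cite{P1,P2} used conjugates in a similar way for $p_g$-ideals. The next lemma
takes the place of the product theorem \cite[Theorem 3.5]{OWY1}.

\begin{lem}\label{l:glue}
Let $I_1,\dots,I_n$ be good ideals of a two-dimensional Cohen--Macaulay local
ring $A$, with reductions $(f_i,g_i)$. Assume that, for all $i\ne j$, the ideal
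$(f_i,f_j)$ is a parameter ideal and $I_iI_j\subset f_jI_i+(f_i)$. Put
\[
F=\prod_if_i,\qquad F_i=\prod_{j\ne i}f_j,\qquad G=\sum_iF_ig_i .
\]
Then $I=\sum_iF_iI_i$ is good with reduction $(F,G)$.
\end{lem}

\begin{proof}
We have $F,G\in I\subset\m$. A prime other than $\m$ which contains $f_i$
contains neither $F_i$ nor $g_i$, and so does not contain $G$. Thus $(F,G)$ is a
parameter ideal.

Let $i\ne j$ and $u\in I_iI_j$. Write $u=f_ja+f_ib=f_ja'+f_ib'$ with $a\in I_i$
and $b'\in I_j$. Since $f_i,f_j$ is a regular sequence, $b-b'\in(f_j)\subset I_j$.
Hence $I_iI_j\subset f_jI_i+f_iI_j$, and so $(F_iI_i)(F_jI_j)\subset FI$.
Substituting $F_ig_i=G-\sum_{j\ne i}F_jg_j$, we also get
\[
(F_iI_i)^2=F\cdot F_iI_i+F_ig_i\cdot F_iI_i\subset(F,G)I .
\]
Therefore $I^2=(F,G)I$.

Let $L_i$ be the total quotient ring of $R_i=A/(f_i)$. By Lemma \ref{l:over},
$I_iR_i=g_iS_i=R_i:S_i$ for an overring $S_i$. The total quotient ring of
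$R=A/(F)$ is $\prod_iL_i$. In it we have $R\cap L_i=F_iR_i$ and $IR=GS$, where
$S=\prod_iS_i$. Hence
\[
R:S=\prod_i(F_iR_i:S_i)=\prod_iF_ig_iS_i=GS,
\]
and $(F,G):I=I$ by Lemma \ref{l:over}.
\end{proof}

Let $k=\mathbb F_q$. For a vector or a projective point $\alpha$ over $\ol k$,
let $\alpha^{[i]}$ be obtained by raising all coordinates to the power $q^i$. We
identify a vector with the linear form having these coefficients.

\begin{lem}\label{l:count}
Let $C\subset\PP^{r-1}_k$ be a closed subscheme of pure dimension one, and let
$0\ne\delta\in k[T,U]$. For large $n$ there are $\alpha,\beta\in\mathbb F_{q^n}^r$
such that $\delta(\alpha,\beta)\ne0$ and, for $0<i<n$, the forms $\alpha$ and
$\alpha^{[i]}$ have no common zero in $C(\ol k)$.
\end{lem}

\begin{proof}
Let $\Psi(T,T')$ be the product of the Chow forms of the components of
$C_{\ol k}$. It vanishes at a pair of linear forms exactly when they have a
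common zero in $C(\ol k)$.

We claim that $\Psi(T,T^{[i]})$ is a nonzero polynomial for $i\ge1$. A common
zero of $\alpha$ and $\alpha^{[i]}$ can be written as $\zeta^{[i]}$ with
$\zeta\in C(\ol k)$, and then $\alpha$ vanishes at both $\zeta$ and
$\zeta^{[i]}$. These two points are distinct for all but finitely many $\zeta$.
So such pairs $(\zeta,\alpha)$ form a closed subset of $C\times\mathbb A^r$ of
dimension at most $r-1$. This proves the claim.

Hence $\delta(T,U)\prod_{1\le i\le n/2}\Psi(T,T^{[i]})$ is a nonzero polynomial
of degree $O(q^{n/2})$. For large $n$ its degree is less than $q^n$, so it is
nonzero at some point $(\alpha,\beta)$ of $\mathbb F_{q^n}^{2r}$. This gives the
assertion for $i\le n/2$. The remaining cases follow, since a power of Frobenius
takes $(\alpha,\alpha^{[i]})$ to $(\alpha^{[n-i]},\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:good}]
We may assume that $A$ is complete and $k=\mathbb F_q$. The closed fiber
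$C=\Proj\gr_\m(A)\subset\PP^{r-1}_k$ of the blowing-up of $\m$ has pure dimension
one, since $A$ is equidimensional and universally catenary. Apply Lemma
\ref{l:count} to $C$ and the class of $\Delta$ in $k[T,U]$. Let $A_1$ be the
finite \'etale local $A$-algebra with residue field $\mathbb F_{q^n}$, and let
$\Gamma$ be its Galois group. Lift $\alpha,\beta$ to $A_1^r$, and take
$f_1,y,e_1,I_1$ as in Proposition \ref{p:special}.

Let $1\ne\sigma\in\Gamma$. By the choice of $\alpha$, the ideal
$(f_1,\sigma f_1)$ is a reduction of $\m A_1$. So $\sigma f_1$ generates a
reduction of the maximal ideal of $A_1/(f_1)$, and hence of that of
$R=A_1/(f_1^2)$. Write $I_1R=e_1S$ with an overring $S$ of $R$. Then $\m S=yS$,
and $(\sigma f_1)S$ is a reduction of this invertible ideal. Therefore
$\m S=(\sigma f_1)S$, and
\[
I_1\cdot\sigma I_1\subset\m^2I_1\subset(\sigma f_1)^2I_1+(f_1^2).
\]
Applying the elements of $\Gamma$, we see that the ideals $\sigma I_1$
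$(\sigma\in\Gamma)$, with the reductions $(\sigma f_1^2,\sigma e_1)$, satisfy the
hypotheses of Lemma \ref{l:glue}. The resulting elements $F,G$ are
$\Gamma$-invariant, so they lie in $A$. The resulting ideal $I$ is
$\Gamma$-stable, so $I=(I\cap A)A_1$ by Galois descent. Thus $I\cap A$ is a good
ideal of $A$ with reduction $(F,G)$.
\end{proof}

\section{Existence of normal good ideals in dimension two}

The specialization in Section 4 gives no control of integral closedness. We
therefore use a different curve to prove the following.

\begin{thm}\label{t:normal}
Every two-dimensional analytically unramified Cohen--Macaulay local ring which is
not regular has a normal good ideal.
\end{thm}

We may assume that $A$ is complete and reduced, and we use the notation of
Subsection \ref{ss:blow}. Let $\omega_A$ be a canonical module of $A$ and
$\omega_Y$ the corresponding canonical sheaf of $Y$. They agree outside $E$, and
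$\omega_Y$ is invertible on the regular locus of $Y$. So there are integers
$\kappa_i$ such that
\begin{equation}\label{eq:kappa}
\omega_A\cO_Y=\omega_Y(\kappa_iE_i)
\end{equation}
in a neighborhood of the generic point of $E_i$. Let $E^\circ\subset E$ be a dense
open subset at whose points $Y$ and $E$ are regular and \eqref{eq:kappa} holds.

\begin{defn}[\textbf{Transversal element}]
Let $s\ge1$ and $f\in\ol{\m^s}$, and let $H\subset Y$ be the zero scheme of $f$
as a section of $\cO_Y(s)$. We call $f$ \emph{transversal} if $H\cap E$ is a
reduced finite scheme contained in $E^\circ$.
\end{defn}

Transversal elements exist by Lemma \ref{l:bertini}. Let $f$ be one, and put
$R=A/(f)$. Since $\cO_Y(s)$ is ample, $H$ meets every $E_i$. At a point
$p\in H\cap E_i$ there is a regular system of parameters $z,w$ of $\cO_{Y,p}$
such that $z$ defines $E_i$, $w$ defines $H$, and
\[
f=z^{sm_i}w .
\]
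The morphism $H\to\Spec R$ is proper and quasi-finite, and it is an isomorphism
outside $\m$. Moreover $H$ is regular. Hence $H=\Spec S$, where $S$ is the
normalization of $R$. The ring $S_p=\cO_{Y,p}/(w)$ is a discrete valuation ring
with uniformizer $z$; we denote its valuation by $\ord_p$.

\begin{lem}\label{l:adj}
For $p\in H\cap E_i$ we have $(R:S)S_p=z^{sm_i+\kappa_i}S_p$.
\end{lem}

\begin{proof}
By adjunction, $\omega_R=f^{-1}\omega_A/\omega_A$ and
$\omega_S=\omega_Y(H)/\omega_Y$. These agree outside $\m$, and duality for the
finite map $R\to S$ identifies $\omega_S$ with the largest $S$-submodule of
$\omega_R$. Since $\omega_R:\omega_R=R$, an element $c$ of the total quotient
ring satisfies
\[
cS\subset R\iff cS\omega_R\subset\omega_R\iff cS\omega_R\subset\omega_S .
\]
Let $\theta$ generate $\omega_{Y,p}$. Then $(\omega_S)_p$ is generated by the
class of $\theta/w$. By \eqref{eq:kappa}, $(S\omega_R)_p$ is generated by the
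class of $z^{-\kappa_i}\theta/f=z^{-sm_i-\kappa_i}\theta/w$. The lemma follows.
\end{proof}

The next lemma is the only place where we use that $A$ is not regular.

\begin{lem}\label{l:kappa}
We have $\kappa_i\ge0$ for every $i$.
\end{lem}

\begin{proof}
Write $\m=(x_1,\dots,x_r)$ and put $A'=A[T_1,\dots,T_r]_{\m A[T]}$. Base change
to $A'$ preserves the components $E_i$, the integers $m_i$ and $\kappa_i$, and the
properties of $E^\circ$. The proof of Lemma \ref{l:adj} does not use
completeness, so it applies over $A'$.

The element $f'=\sum T_jx_j$ is transversal over $A'$, with $s=1$. Indeed, the
$x_j$ generate $\cO_E(1)$, so the zero scheme of $f'$ in $E\times\mathbb A^r$ is
a vector bundle of rank $r-1$ over $E$. It is reduced of pure dimension $r$. Its
generic fiber over $\mathbb A^r$ is therefore reduced and finite, and lies over
the generic points of $E$.

The ring $R'=A'/(f')$ is not regular, so its conductor is contained in $\m R'$.
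Lemma \ref{l:adj} now gives $m_i+\kappa_i\ge m_i$.
\end{proof}

\begin{lem}\label{l:degree}
Let $a\in A$. If $\ord_p(a)\ge sm_i$ for all $i$ and all $p\in H\cap E_i$, then
$v_i(a)\ge sm_i$ for all $i$.
\end{lem}

\begin{proof}
Suppose that $\min_jv_j(a)/m_j=\mu/\nu<s$, with integers $\mu\ge0$ and $\nu>0$,
and let the minimum be attained at $j=i$. Then $a^\nu\in\ol{\m^\mu}$ defines a
section of $\cO_Y(\mu)$ whose restriction to $E_i$ is nonzero. At
$p\in H\cap E_i$ write $a=z^{v_i(a)}a'$ with $a'\in\cO_{Y,p}$. The section is
locally given by $(a')^\nu$, and $a'$ is not a unit because $\ord_p(a)>v_i(a)$.
So the zero divisor of the section on $E_i$ is at least $\nu(H\cap E_i)$. Taking
degrees, we obtain
\[
\mu\deg\cO_{E_i}(1)\ge\nu s\deg\cO_{E_i}(1),
\]
which contradicts $\mu/\nu<s$.
\end{proof}

Theorem \ref{t:normal} is a consequence of the following proposition.

\begin{prop}\label{p:cond}
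If $f$ is transversal, then the preimage $I\subset A$ of the conductor $R:S$ is a
normal good ideal.
\end{prop}

\begin{proof}
Every ideal of $S$ is principal, so $R:S=gS$ for some $g\in I$. By Lemmas
\ref{l:adj} and \ref{l:kappa}, $I$ is a proper ideal and $Q=(f,g)$ is a parameter
ideal. Lemma \ref{l:over} gives $Q:I=I$. It also shows that for $a,b\in I$ we can
write
\[
ab-gc=fu\qquad(c\in I,\ u\in A).
\]
To obtain $I^2=QI$ we must prove that $u\in I$.

Let $p\in H\cap E_i$, and put $W=\cO_{Y,p}$, $n=sm_i$ and $\kappa=\kappa_i$. By
Lemma \ref{l:adj}, $IW\subset(z^{n+\kappa},w)$. By Lemmas \ref{l:kappa} and
\ref{l:degree}, $IW\subset z^nW$. As $z,w$ is a regular sequence, it follows that
$IW\subset z^n(z^\kappa,w)$. Since $f=z^nw$, we can write
\[
wu=z^n(c_1z^{2\kappa}+c_2z^\kappa w+c_3w^2)\qquad(c_1,c_2,c_3\in W).
\]
Then $w$ divides $c_1$, so $u\in z^n(z^\kappa,w)$ and $\ord_p(u)\ge n+\kappa$.
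This holds for every $p$, and hence $u\in I$ by Lemma \ref{l:adj}.

Thus $I$ is good. For every $j$, the ideal $(IR)^j=g^jS$ is integrally closed in
$S$, and therefore in $R$. So $I$ is normal by Lemma \ref{l:normal}.
\end{proof}

\section{Good ideals in higher dimension}\label{s:main}

In this section we deduce Theorem \ref{t:main} from its two-dimensional case. The
point is that the high powers of a good ideal of a surface section can be lifted.

\begin{prop}\label{p:lift}
Let $d=\dim A\ge2$, and let $\mathfrak h=(h_1,\dots,h_{d-2})$ be generated by part
of a system of parameters. Let $J\supset\mathfrak h$ be an ideal such that
$J/\mathfrak h$ is good in $A/\mathfrak h$. Then $I=J^n+\mathfrak h$ is good for
all large $n$. If $A$ is complete and $J/\mathfrak h$ is normal, then $I$ is
normal.
\end{prop}

\begin{proof}
Choose $f,g\in J$ so that $J/\mathfrak h$ is good with the reduction generated by
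their images, and put $Q=(f^n,g^n)+\mathfrak h$. By Lemma \ref{l:power} we have
$Q:I=I$ and
\[
J^{2n}=(f^n,g^n)J^n+(J^{2n}\cap\mathfrak h).
\]
By the Artin--Rees lemma, $J^{2n}\cap\mathfrak h\subset\mathfrak hJ^n$ for large
$n$. Then $I^2=J^{2n}+\mathfrak hI=QI$. The last assertion follows by applying
Lemma \ref{l:normal} to $h_{d-2},\dots,h_1$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $A$ is complete. The necessity of the conditions is known, and
we recall the reasons. If $I$ is a normal $\m$-primary ideal, then the nilradical
lies in $\bigcap_nI^n=0$. If $A$ is Gorenstein and $I$ is good with reduction
$Q$, then duality over $A/Q$ gives
\begin{equation}\label{eq:even}
\ell(A/Q)=2\,\ell(A/I).
\end{equation}
Let $A$ be regular of dimension two. The formula of Hoskin and Deligne
\cite[Chapter 14]{SH} gives $\ell(A/\ol I)=\sum_jd_j\,o_j(o_j+1)/2$, and the
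multiplicity of $I$ is $\ell(A/Q)=\sum_jd_j\,o_j^2$. Here the $o_j>0$ are the
orders of the transforms of $\ol I$ at its base points, and the $d_j$ are the
residue degrees of these points. This contradicts \eqref{eq:even}.

Conversely, assume that $A$ is not regular of dimension two, and let $N\ge2$.
Choose part of a system of parameters $h_1,\dots,h_{d-2}\in\m^N$, and put
$\mathfrak h=(h_1,\dots,h_{d-2})$. If $A$ is reduced, repeated use of Lemma
\ref{l:bertini} lets us choose them so that $A/\mathfrak h$ is reduced. Here we
use that $\ol{\m^s}\subset\m^N$ for large $s$ in a complete reduced local ring.

The two-dimensional ring $A/\mathfrak h$ has the same embedding dimension as $A$,
so it is not regular. By Theorem \ref{t:good} it has a good ideal
$J/\mathfrak h$. If $A$ is reduced, we can take $J/\mathfrak h$ normal by Theorem
\ref{t:normal}. For large $n$, the ideal $J^n+\mathfrak h$ is contained in $\m^N$
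and has the required properties by Proposition \ref{p:lift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pg}]
Necessity was shown above. Assume that $A$ is analytically unramified. Then there
is a normal $\m$-primary ideal $I$ with $I^2=QI$ for a parameter ideal
$Q\subset I$: take $I=\m$ if $A$ is regular, and use Theorem \ref{t:main}(2)
otherwise. The equality $I^2=QI$ implies that $\gr_I(A)$ is Cohen--Macaulay with
$a$-invariant at most $1-\dim A<0$. So $\cR(I)$ is Cohen--Macaulay by \cite{GS}.
If $A$ is a normal domain, then so is $\cR(I)$, since $I$ is normal.
\end{proof}

\begin{rem}\label{r:cycle}
The corollary also yields $p_g$-cycles in the sense of \cite{OWY1} for every
excellent two-dimensional normal local domain $A$. Let $I$ be a $p_g$-ideal,
$\rho\colon X\to X_0=\Proj\cR(I)$ a resolution, and $I\cO_X=\cO_X(-Z)$. This
sheaf is generated by global sections. Since $\cR(I)$ is Cohen--Macaulay,
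$H^1(X_0,I^n\cO_{X_0})=0$ for $n\ge0$ \cite{Li2}. As $X_0$ is normal, the Leray
spectral sequence gives
\[
H^1(X,\cO_X(-nZ))\cong H^0(X_0,R^1\rho_*\cO_X\otimes I^n\cO_{X_0}).
\]
The sheaf $R^1\rho_*\cO_X$ has finite support, so the length of this module does
not depend on $n\ge0$. Thus
$\ell(H^1(\cO_X(-Z)))=\ell(H^1(\cO_X))=p_g(A)$.
\end{rem}

\section{Examples}

If $R$ is a one-dimensional analytically unramified local ring which is not
regular, then the conductor of its normalization is a good ideal. When nilpotent
elements are present, even a complete intersection may have no good ideal.

\begin{ex}\label{e:dim1}
For any field $k$, the ring
\[
R=k[[t,x,y]]/(xy,\ y^2-tx^2)
\]
has no good ideal.

Its minimal primes are $(t,y)$ and $(x,y)$. Accordingly its total quotient ring
is $L'\times L''$, where $L'=k((x))$, and $L''$ is local of length $4$ with
residue field $k((t))$. The element $x^3$ is killed by $t$ and $y$, and $R/(x^3)$
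is free over $k[[t]]$ with basis $1,x,y,x^2$. Hence $R\cap L'=x^3V$, where
$V=k[[x]]$.

Suppose that $I$ is good with reduction $(g)$. Then $S=g^{-1}I$ is an overring
with $R:S=gS$. Since $R:S$ is a canonical module of $S$, the ring $S$ is
Gorenstein. Its image in $L'$ is $V$, and its image $S''$ in $L''$ is a
non-reduced local ring. Let $\nu,\nu''\ge1$ be the orders of the images of $g$ in
$k[[x]]$ and $k[[t]]$. Then $\ell(R/(g))=\nu+4\nu''$, so $\nu$ is even by
\eqref{eq:even}. On the other hand,
\[
g(S\cap L')=(R:S)\cap L'=x^3V,
\]
so $S\cap L'=x^{3-\nu}V$ and $\nu\le3$. Hence $\nu=2$ and $S\cap L'=xV$.

This means that $S$ is the fiber product $V\times_kS''$. Its maximal ideal is
$\n=xV\times\n''$, where $\n''$ is the maximal ideal of $S''$. As $S''$ is not a
discrete valuation ring, we have
\[
S\subsetneq V\times S''\subsetneq V\times(\n'':\n'')\subset S:\n .
\]
But $\ell((S:\n)/S)=1$ because $S$ is Gorenstein. This is a contradiction.
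\end{ex}

By Theorem \ref{t:good}, this parity obstruction disappears when a variable is
adjoined.

\begin{ex}
Let $A=R[[u]]$ with $R$ as above, and give $x,t,y,u$ the degrees $1,2,2,3$. Then
$A$ is the completion of a graded complete intersection with $a$-invariant $-1$.
Let $I$ be generated by the forms of degree at least $6$, and let
$Q=(u^2,t^3+x^6)$. The Gorenstein ring $A/Q$ has socle degree $11$. Hence $Q:I=I$,
and every form of degree at least $12$ lies in $QI$. So $I$ is good.
\end{ex}

Finally, normality of the ring does not imply the condition in Corollary
\ref{c:pg}.

\begin{ex}
By Heitmann \cite{He}, a complete local ring of depth at least two containing
$\mathbb Q$ is the completion of a local unique factorization domain. So there is
a two-dimensional normal local domain $A$ with
$\widehat A\cong\mathbb C[[x,y,z]]/(z^2)$. It has good ideals by Theorem
\ref{t:good}, but it has no $p_g$-ideal by Corollary \ref{c:pg}.
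\end{ex}

\end{document}
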